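# Unambiguous Register Automata over Ordered Names: No Complementation, No Separation

Claude

*Autonomous unpublished manuscript*

## Abstract

Register automata process words over an infinite set of names while storing boundedly many of them. Their non-deterministic version is not closed under complement, and their deterministic version is weak. Colcombet proposed unambiguous register automata with guessing as a well-behaved class in between. Two conjectures express this hope: the class is closed under complement, and it separates any two disjoint languages of non-deterministic register automata. We show that both fail when names are linearly ordered. We construct an unambiguous automaton whose complement is not accepted by any non-deterministic register automaton, even one that guesses. We also construct two disjoint languages of two-register automata that no Boolean combination of unambiguous languages separates. The counterexamples do not guess, and they work over every infinite linear order. Both rest on explicit deallocation of names, which in the presence of an order forces different runs to agree on a nesting structure of unbounded depth.

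## 1 Introduction

Register automata [9] are a standard model for languages over infinite alphabets. The input carries *names*, which the automaton may store in finitely many registers and compare. In the version with *guessing* [10], it may also store names that it has not yet read. The two most studied settings are names with equality only and names with a dense linear order. Universality of non-deterministic automata is undecidable in both, whereas equivalence of *unambiguous* automata is decidable in both [3].

Colcombet [5, 6] put forward two structural properties of unambiguous register automata with guessing, now regarded as conjectures:

- **Complementation.** The complement of an unambiguous language is unambiguous.
- **Separation.** Any two disjoint languages of non-deterministic register automata are separated by an unambiguous language.

The first is recorded as unproved in [2, 12, 13], and both reappear as open in work from 2026 [14, 17]. They are usually discussed for names with equality, but they can be asked of any data domain. We answer both negatively for ordered names. Our results say nothing about the case of equality alone.

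Our view of names as having lifetimes draws on Prucker, Milius and Schröder [15]. They observe that automata with name allocation need non-determinism because runs choose when to forget a name. Once deallocation is written into the input, this freedom disappears and the automata can be determinized. Our deallocation letters resemble theirs, and make all runs agree on where scopes end. The order adds a new effect: a letter deallocating the name $d$ can rule out all runs still waiting for the deallocation of a smaller name. No run can check that the input is well nested, yet any *two* runs behave as if it were. Unambiguity and disjointness concern only pairs of runs, so we can nest gadgets to any depth while preserving them. Each level of nesting then costs a complementing or separating automaton one more register.

The paper contributes

1. a discipline of ordered deallocation that synchronizes pairs of runs (Section 3);
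2. two disjoint languages of two-register automata that no Boolean combination of unambiguous languages separates (Theorem 5.4); and
3. an unambiguous automaton whose complement has no non-deterministic register automaton at all (Theorem 7.5).

**Related work.** Unambiguous automata without guessing are known not to be complementable by automata without guessing. The standard example, "the last name occurs earlier", does have an unambiguous complement once guessing is allowed [10, 13]. Our lower bound allows both guessing and ambiguity. Klin, Lasota and Toruńczyk [11] show that a language is deterministic if it and its complement are accepted without guessing. Decision procedures for unambiguous automata have avoided complementation [2, 3, 7, 12]; for ordered names, Theorem 7.5 shows that they had to. Yaghoubi et al. [17] conjecture that unambiguous automata correspond to two-party protocols with boundedly many messages. Such protocols are closed under complement, so there is no such correspondence for ordered names.

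Over finite alphabets, the analogous questions concern the number of states. Superpolynomial lower bounds are due to Raskin [16] for complementation, and to Göös, Kiefer and Yuan [8] for separation. As in [8], our examples are built from disjunctive normal forms whose terms contradict each other. We measure the number of variables alive at one position, rather than their total number. The signed combinations of Section 5 are dual witnesses in the sense of the polynomial method. The three sentinels of Section 6 follow the familiar unambiguous formula $x_1\bar x_3\vee x_2\bar x_1\vee x_3\bar x_2$. The vocabulary of calls and returns comes from visibly pushdown automata [1], although our automata have no stack. The proofs use no theorem from these papers or from [15].

## 2 Preliminaries

**Names and words.** The set of names is $\mathbb Q$. A *renaming* is an increasing bijection of $\mathbb Q$. If $a,b$ lie in an open interval $Z$ with rational endpoints, then some piecewise linear renaming sends $a$ to $b$ and fixes everything outside $Z$.

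A *letter* $\ell(a_1,\dots,a_r)$ consists of a label $\ell$ from a finite set and a tuple of names whose length is determined by $\ell$. Renamings act on letters and words name by name. A word of length $n$ has *cuts* $0,\dots,n$, where cut $i$ follows the first $i$ letters.

**Register automata.** A *non-deterministic register automaton (NRA)* has finitely many locations and $K$ registers. A *configuration* is a location together with a partial assignment of names to registers. The initial configuration has empty registers, and some locations are final. The transitions are triples (configuration, letter, configuration), and the set of transitions is closed under renamings. Equivalently, it is specified by Boolean combinations of comparisons between the names involved. A run has one configuration at each cut, and it is *accepting* if it leads from the initial configuration to a final location.

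This definition permits guessing. An NRA is *without guessing* if every name in the target of a transition occurs in its source or its letter. It is *unambiguous* (a *URA*) if every word has at most one accepting run. A language $S$ *separates* $L$ from $L'$ if $L\subseteq S$ and $S\cap L'=\emptyset$.

Our lower bounds use only closure under renamings and the bound on the number of names in a configuration. They therefore apply equally to equivariant orbit-finite automata [4].

**Remark 2.1.** We use letters with up to five names. Spelling these out one name at a time gives the same results for the usual alphabets $\Sigma\times\mathbb Q$, at the cost of four more registers in Section 6. Details are in the appendix.

## 3 Ordered Deallocation

Fix finite sets of *ordinary labels* and of *slots*. Each slot $s$ has an *opening bracket* $\langle_s(d,\dots)$ and a *closing bracket* $\rangle_s(d,\dots)$. The first name $d$ of a bracket is its *level*. We think of the two brackets as allocating and deallocating $d$.

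**Definition 3.1.** A *format* is a partial deterministic finite automaton whose edges carry ordinary labels and slots, with every slot on exactly one edge. Its states are called *points*. It has a *start point* and a different *end point*.

**Definition 3.2.** An NRA is *scoped* for a format if it operates as follows. At every cut it is either *active* at a point or *skipping*. It begins active at the start point and accepts only when active at the end point. When active, it processes the next letter by these rules.

1. On an ordinary letter, it follows the edge carrying the label of that letter.
2. It can read $\langle_s(d,\dots)$ only at the source of the $s$-edge. It then does one of two things.
   - It *calls*, becoming active at the start point.
   - It *skips*. It stores $d$ and waits for the first later bracket of level at least $d$. This must be a closing bracket of slot $s$ and level exactly $d$. After reading it, the automaton erases $d$ and is active at the target of the $s$-edge.
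3. It can read $\rangle_s(d,\dots)$ only at the end point. It then *returns*, becoming active at the target of the $s$-edge.

The automaton may keep further information and impose further tests.

A call does not record its slot or level, so a single run may well return at an unrelated bracket. However, two skips cannot cross.

**Example 3.3.** In $\langle_s(2)\,\langle_s(1)\,\rangle_s(2)\,\rangle_s(1)$, a skip starting at the second letter fails at the third. In $\langle_s(1)\,\langle_s(2)\,\rangle_s(1)\,\rangle_s(2)$, a skip starting at the first letter fails at the second.

For the rest of this section, let $\rho,\rho'$ be accepting runs on the same word, of possibly different automata scoped for the same format. The word is arbitrary.

**Lemma 3.4.** *Suppose that both runs are active just before position $i$, and that $\rho$ skips from position $i$ to position $j$. Then $\rho'$ either makes the same skip, or calls at $i$ and returns at $j$.*

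*Proof.* The end of a skip is determined by the word, so assume that $\rho'$ calls at $i$. Let $d$ be the level at $i$ and $j$. All brackets strictly between them have level below $d$. A skip of $\rho'$ that started there and was still in progress at $j$ would therefore fail at $j$. Hence $\rho'$ is active just before $j$, and it can only return. ∎

A *meeting* is a position at which both runs call or both return. The beginning and the end of the word also count as meetings. A *stretch* is the part of the word strictly between two consecutive meetings.

**Lemma 3.5 (Synchronization).** *During a stretch, the two runs trace the same path in the format, reading the same ordinary letters along it. Each slot on this path is skipped by at least one run. If the other run calls, it returns where the skip ends. Unless the next meeting is a call, the path leads to the end point.*

*Proof.* After a meeting, both runs are active at the same point. An ordinary letter preserves this, and a closing bracket is a meeting. An opening bracket is either a meeting or is skipped by one of the runs. In the latter case, Lemma 3.4 makes both runs active at the same point after the skip, and no meeting occurs during it. Finally, returning and accepting both require the end point. ∎

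## 4 Live Names and Cubes

We now turn to the tool for our lower bounds. It reduces the behaviour of an arbitrary NRA on a family of words to a question about variables with lifetimes.

**Definition 4.1.** A *template* is a word in which some occurrences of names are replaced by distinct *variables*. Each variable $x$ has a *zone* $Z_x$, an open interval with rational endpoints, and a finite *domain* contained in $Z_x$. We require that

- the zones are pairwise disjoint; and
- some fixed names of the template lie in $Z_x$, and the letters containing them are either all before $x$ or all after $x$.

The *span* of $x$ is the non-empty set of cuts that separate $x$ from all those letters. An *assignment* $\alpha$ chooses a value in each domain, and turns the template $T$ into a word $T[\alpha]$.

The *width* of a set $G$ of variables is the largest number of members of $G$ whose spans share a cut. A *cube of width at most $K$* is the set of all assignments that agree with a given one on some set $G$ of width at most $K$.

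A run on $T[\alpha]$ *guards* $x$ if, at every cut in the span of $x$, some register holds a name in $Z_x$. Since zones are disjoint, the variables guarded by a run with $K$ registers form a set of width at most $K$.

**Lemma 4.2 (Renaming).** *Let an accepting run on $T[\alpha]$ guard exactly the variables in $G$. If $\beta$ agrees with $\alpha$ on $G$, then some accepting run on $T[\beta]$ guards exactly $G$.*

*Proof.* It suffices to change one variable $x\notin G$. Choose a cut in its span at which no register holds a name in $Z_x$. Choose a renaming $\pi$ that sends $\alpha(x)$ to $\beta(x)$ and is the identity outside $Z_x$. Apply $\pi$ to the word and the run on the side of the cut that contains $x$.

The configuration at the cut is unchanged, so we obtain an accepting run. The only name changed in the word is the value of $x$. Since $\pi$ maps every zone onto itself, the same variables are guarded. ∎

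**Lemma 4.3.** *For a URA with $K$ registers, the assignments $\alpha$ such that $T[\alpha]$ is accepted form a disjoint union of cubes of width at most $K$.*

*Proof.* For an accepted $\alpha$, let $G_\alpha$ be the set guarded by its unique accepting run. Let $C_\alpha$ be the cube of assignments agreeing with $\alpha$ on $G_\alpha$. By Lemma 4.2 and uniqueness, every $\beta\in C_\alpha$ is accepted and has $G_\beta=G_\alpha$. Thus $C_\beta=C_\alpha$, so these cubes partition the accepted assignments. ∎

## 5 An Inseparable Pair

Our first application has two slots and ordinary labels $l,r,p,q$. Every letter carries one name. The format has two paths from the start point to the end point:

$$l(a)\;r(a') \qquad\text{and}\qquad p(a)\;[1]\;q(a')\;p(b)\;[2]\;q(b'),$$

where $[1]$ and $[2]$ are the slots.

**Construction 5.1.** We define scoped automata $A$ and $B$. On the first path, $A$ requires $a=a'$ and $B$ requires $a\ne a'$. On the second path, each chooses one of two alternatives:

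| Alternative | Slot 1 | Slot 2 |
|---|---|---|
| A1 | call | call |
| A2 | skip, require $a=a'$ | skip, require $b\ne b'$ |
| B1 | skip, require $a\neq a'$ | call |
| B2 | call | skip, require $b=b'$ |

On returning at a bracket of slot $s$, an automaton continues with its unique alternative that calls in $s$. Hence nothing has to be remembered during a call. Each automaton needs one register for a level and one for $a$ or $b$, and neither guesses.

**Lemma 5.2.** *The languages $L(A)$ and $L(B)$ are disjoint.*

*Proof.* Suppose that both accept some word. Consider a stretch of the two runs that begins at the start point. They cannot both complete the first path. On the second path, A2 contradicts B1 on $a,a'$ and contradicts B2 on $b,b'$. Alternative A1 shares a call with B1 in slot 2, and with B2 in slot 1.

By Lemma 3.5, the next meeting is therefore a call, and the next stretch again begins at the start point. So all meetings after the first are calls. This is impossible, since the end of the word is a meeting. ∎

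We define templates by $T_1=l(c)\,r(x)$ and

$$T_{h+1}=p(c)\,\langle_1(h)\;T_h\;\rangle_1(h)\,q(x)\;\;p(c')\,\langle_2(h)\;T_h\;\rangle_2(h)\,q(y).$$

Every copy has its own variables and zones, and all zones consist of negative numbers. The domain of $x$ consists of $c$ and one other name; we write $x=1$ for the former and $x=0$ for the latter. The same applies to $y$ and $c'$. The spans of $x$ and $y$ contain all cuts of the first and second copy of $T_h$, respectively.

Write assignments of $T_{h+1}$ as $(\alpha,x;\beta,y)$. Put $A_1=\{1\}$, $B_1=\{0\}$, and

$$
\begin{aligned}
A_{h+1}&=\{(\alpha,x;\beta,y)\mid \alpha,\beta\in A_h,\ \text{or}\ (x,y)=(1,0)\},\\
B_{h+1}&=\{(\alpha,x;\beta,y)\mid (x=0\text{ and }\beta\in B_h),\ \text{or}\ (\alpha\in B_h\text{ and }y=1)\}.
\end{aligned}
$$

Levels decrease inwards, so every skip in $T_h$ ends at the matching bracket. By induction, $A$ accepts $T_h[\alpha]$ for $\alpha\in A_h$, and $B$ does so for $\alpha\in B_h$.

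A *signed combination* $\mu$ is a formal integer combination of assignments. For a set $C$ of assignments, $\mu(C)$ is the sum of the coefficients of its members. The *mass* of $\mu$ is the sum of all coefficients.

**Lemma 5.3.** *For every $h\ge1$, there are signed combinations $\mu_h$ of members of $A_h$ and $\nu_h$ of members of $B_h$, both of mass $1$, such that $\mu_h(C)=\nu_h(C)$ for all cubes $C$ of width at most $h-1$.*

*Proof.* For $h=1$, take the single assignments $x=1$ and $x=0$. The only cube of width $0$ contains both.

Given $\mu=\mu_h$ and $\nu=\nu_h$, write $(\mu,i)$ for $\mu$ with the value $i$ appended to each assignment. Write $\otimes$ for the bilinear combination of the two halves of $T_{h+1}$. Put

$$
\begin{aligned}
\mu_{h+1}&=\big((\mu,0)+(\nu,1)-(\mu,1)\big)\otimes(\mu,0),\\
\nu_{h+1}&=(\nu,0)\otimes\big((\mu,1)+(\nu,0)-(\nu,1)\big).
\end{aligned}
$$

Both have mass $1$. Each of the three terms of $\mu_{h+1}$ involves only members of $A_{h+1}$, and likewise for $\nu_{h+1}$ and $B_{h+1}$. With $\delta=(\mu-\nu,1)-(\mu-\nu,0)$, we have

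$$\nu_{h+1}-\mu_{h+1}=(\nu,0)\otimes\delta+\delta\otimes(\mu,0).$$

A cube of width at most $h$ is a product $C_1\times C_2$ of such cubes on the two halves. If $C_1$ leaves $x$ free, the two terms of $\delta$ cancel on it. If $C_1$ fixes $x$, then the variables it fixes inside the copy of $T_h$ have width at most $h-1$, and both terms vanish by induction. So $\delta(C_1)=0$. In the same way $\delta(C_2)=0$, and the claim follows. ∎

**Theorem 5.4 (Failure of separation).** *The disjoint languages $L(A)$ and $L(B)$ are not separated by any URA language, nor by any Boolean combination of URA languages.*

*Proof.* Suppose that $S$ is a separating Boolean combination of the languages of URAs having $K$ registers in total. Take $h=K+1$ and put $X=\{\alpha\mid T_h[\alpha]\in S\}$.

The indicator function of $X$ is a multilinear polynomial in the indicators for the individual automata. An intersection of cubes is empty or a cube, of width at most the sum of their widths. By Lemma 4.3, the indicator of $X$ is thus a linear combination of indicators of cubes of width at most $K$. Lemma 5.3 gives $\mu_h(X)=\nu_h(X)$. But $A_h\subseteq X$ and $B_h\cap X=\emptyset$, so $\mu_h(X)=1$ and $\nu_h(X)=0$. ∎

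## 6 An Unambiguous Automaton with Nested Scopes

The automata of Section 5 are ambiguous, since their own alternatives do not exclude each other. We next build a scoped automaton in which all choices are mutually exclusive. It has a *mode* $\sigma\in\{0,1\}$, and the two modes take over the parts of $A$ and $B$: two runs that call at the same position with different modes cannot both accept.

**Junctions.** A *line* is a pair $(\sigma,j)\in\{0,1\}^2$, and lines are ordered lexicographically. A *junction* is a sequence of six slots, one for each pair of lines $\lambda_0<\lambda_1$. A run *bypasses* a junction by skipping all six slots. It *crosses* the junction on line $\lambda$ by calling in the three slots that involve $\lambda$ and skipping the others. A call in the slot of $\lambda_0<\lambda_1$ has the *inner mode* $b$ determined by $\lambda=\lambda_b$.

Thus two runs that cross a junction on different lines call together in exactly one slot, with different inner modes.

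**The format.** The format consists of three consecutive *blocks*, numbered $1,2,3$ modulo $3$. Each block has the shape

$$\mathsf{in}(c)\;\;\mathsf{key}_b(e)^*\;\;P_0\;\;P^+\;\;\mathsf{tab}_\sigma(c',n)^*\;\;\mathsf{out},$$

where

$$P_0=\mathsf{head}(e,n)\,\mathsf{foot}(n'),\qquad P=\mathsf{head}(e,n)\;\mathsf{pre}(y)\;Y\;\mathsf{post}(y')\;Z\;\mathsf{foot}(n').$$

Here $b,\sigma\in\{0,1\}$ and all names may vary between repetitions. The symbols $Y$ and $Z$ denote junctions. Each block has its own slots for $Y$ and for $Z$, so there are $36$ slots.

The factor $P_0$ is *phase* $0$, and the repetitions of $P$ are phases $1,2,\dots$. The names $e,n,n'$ of a phase are its *key*, *head index* and *foot index*. The *value* of a block is the pair $(\sigma,n)$ from its first letter $\mathsf{tab}_\sigma(c',n)$ with $c'=c$. If there is no such letter, the value is $\bot$.

**Joining a block.** A run *joins* a block with bit $b$ as follows. It picks a letter $\mathsf{key}_b(e)$ and checks that no later letter of this key list carries $e$. It then chooses a phase with key $e$, bypassing all junctions before that phase. The run fails if it does not complete these steps within the block. Note that the chosen phase determines the picked letter.

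**Construction 6.1.** The scoped automaton $U$ starts in mode $0$. Whenever it leaves the start point, say in mode $\sigma$, it chooses one of four *roles*: walker, or sentinel $1$, $2$ or $3$.

1. A *walker* joins every block with bit $1$, in a phase $t\ge1$. In phase $t$, it bypasses $Y$, requires $y\neq y'$, and crosses $Z$ on line $(\sigma,1)$. In all later phases of the block, it crosses both $Y$ and $Z$ on line $(\sigma,0)$.

2. *Sentinel $i$* joins block $i+1$ with bit $0$, in a phase $t\ge0$. If $t\geq1$, it crosses $Y$ in phase $t$ on line $(\sigma,1)$. It requires $y=y'$ in all later phases of that block, and it bypasses every other junction. It requires that block $i-1$ have value $\bot$ and that block $i$ have a value $(\sigma,n)$, subject to the following condition.
   - For $i=1,2$, phase $t$ is the first phase of block $i+1$ with head index $n$.
   - For $i=3$, phase $t$ is the last phase of block $1$ with foot index $n$.

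3. Brackets carry five names $(d,u_0,u_1,v_0,v_1)$, and $U$ has a register called the *token*. The token is initially empty, and an empty token passes all tests.
   - A call with inner mode $b$ requires the token to be $u_b$. It sets the token to $v_b$ and the mode to $b$, and forgets everything else.
   - A return in mode $b$ requires the token to be $v_b$ and sets it to $u_b$. If the slot belongs to the lines $\lambda_0<\lambda_1$, the run continues crossing the junction on line $\lambda_b=(\sigma,j)$, in mode $\sigma$. If the junction is $Y$ and $j=1$, its role is that of the sentinel that joins this block. Otherwise it is a walker.

4. A skip stores $z=v_1$ from its opening bracket and makes additional tests. Its opening and closing brackets must each satisfy $v_0<z\le v_1$. Every bracket strictly between them must satisfy $u_b<z\Leftrightarrow v_b<z$ for both $b=0$ and $b=1$.

No name other than the token is needed across a call. Sentinels $1$ and $2$ read $n$ before joining and discard it on joining. Sentinel $3$ reads the foot index after its calls, checks that it does not recur as a foot index in block $1$, and keeps it until block $3$.

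Five registers therefore suffice: the token, two for a skip, and two for $c,e,n,y$. The automaton does not guess. We erase registers as soon as they are no longer needed, so the only choices are the role, the picked keys and the joined phases.

The token has one purpose. It lets a skipping run ensure that a calling run comes back on the line it left.

**Lemma 6.2.** *Let $\rho,\rho'$ be accepting runs of $U$ on the same word. Suppose that $\rho$ skips from position $i$ to position $j$, and that $\rho'$ calls at $i$. Then $\rho'$ returns at $j$ to the line, mode and role that it had before the call.*

*Proof.* By Lemma 3.4, $\rho'$ returns at $j$, and the brackets at $i$ and $j$ have the same slot. Let $z$ be the name stored by $\rho$, and let $b$ be the inner mode of the call. After position $i$, the token of $\rho'$ is below $z$ iff $b=0$.

Strictly between $i$ and $j$, the token only changes from $u_c$ to $v_c$ or from $v_c$ to $u_c$, for some bracket and some $c\in\{0,1\}$. By the tests of $\rho$, this does not affect whether it is below $z$. If $\rho'$ returns at $j$ in mode $b'$, its token is the name $v_{b'}$ of that bracket, which is below $z$ iff $b'=0$. Hence $b'=b$. The slot and $b$ determine the line, mode and role. ∎

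**Proposition 6.3.** *The automaton $U$ is unambiguous.*

*Proof sketch.* Call a meeting a *split* if both runs call with different inner modes. If two accepting runs differ in their mode or in a choice during a stretch, then either their tests contradict each other or the next meeting is a split. Two walkers are told apart by a junction $Z$. A walker and a sentinel are told apart by a key, by a pair $y,y'$, or by a junction $Y$. Two sentinels are told apart by a block value or by a junction $Y$. After a split the modes differ, so all later meetings are splits, which is impossible at the end of the word. The complete case analysis is in the appendix. ∎

## 7 The Complement of $L(U)$

We construct rejected words for which certifying rejection requires many simultaneously guarded variables.

**Construction 7.1.** The template $W_0$ is empty. The template $W_{h+1}$ follows the format of Section 6, with phases $0,\dots,h+1$ in each block. Every slot is filled with a new copy of $W_h$, enclosed in matching brackets of level $h+1$. Phase $t$ has head index and foot index $t$.

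Each block has the following variables, with disjoint zones of negative numbers. Each variable has a *default* value.

1. For every phase $t$, the key list contains $\mathsf{key}_0(e_t^0)\,\mathsf{key}_1(e_t^1)$ with $e_t^0\ne e_t^1$. The key of phase $t$ is a variable $x_t$ with domain $\{e_t^0,e_t^1\}$ and default $e_t^0$.
2. In phase $t\ge1$, the name in $\mathsf{post}$ is a variable $y_t$. Its domain consists of the name in $\mathsf{pre}$ and one other name, which is the default.
3. The table consists of the letters $\mathsf{tab}_\sigma(c_{\sigma,t},t)$ for all modes $\sigma$ and phases $t$, with distinct names $c_{\sigma,t}$. The name in $\mathsf{in}$ is the *block variable*. Its domain consists of the $c_{\sigma,t}$ and one other name, which is the default.

It remains to choose the other four names in the brackets. A copy at nesting depth $j$ receives two names $\tau_0<\tau_1$ that are non-negative multiples of $2^{-j}$. The outermost copy has depth $0$ and $\tau_b=b$. Consider a slot of a copy at depth $j$, belonging to lines $(\sigma_0,j_0)<(\sigma_1,j_1)$. Both of its brackets carry

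$$u_b=\tau_{\sigma_b},\qquad v_b=u_b+b\,2^{-j-1}\qquad(b=0,1).$$

Since $\sigma_0\le\sigma_1$, we have $v_0<v_1$. These are the two names given to the copy inside the slot.

We will use three facts about spans. The span of a block variable contains all cuts of all copies inside its block. The span of $y_t$ contains all cuts of the copies in the junction $Y$ of phase $t$. The spans of all $x_t$ in a block contain the cut following its key list.

**Lemma 7.2.** *Under every assignment, a skip from any opening bracket of $W_h$ passes all its tests and ends at the matching closing bracket.*

*Proof.* Levels decrease inwards, and the two enclosing brackets satisfy $v_0<v_1=z$. If they belong to a copy at depth $j$, then $z$ is a multiple of $2^{-j-1}$. A bracket strictly between them belongs to a copy at some depth $j'\ge j+1$. For that bracket, both $u_b$ and $z$ are multiples of $2^{-j'}$, and $0\le v_b-u_b<2^{-j'}$. Hence $u_b<z$ iff $v_b<z$. ∎

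**Lemma 7.3.** *Under the default assignment, $U$ rejects $W_h$.*

*Proof.* We show by induction on $h$ that a run entering a copy of $W_h$ at the start point can neither accept at its end nor read a closing bracket following it. For $h=0$, this holds because the start point is not the end point.

In $W_{h+1}$, a run follows the outer blocks until its first call, by Lemma 7.2. By induction, that call is fatal. A run without calls cannot be a walker, since a walker has to cross a junction. It cannot be a sentinel either, since all blocks have value $\bot$. ∎

A copy with names $\tau_0,\tau_1$ is *$\sigma$-passable* under an assignment if $U$ can read it from the start point to the end point, beginning and ending in mode $\sigma$ with token $\tau_\sigma$. By the choice of $u_b$ and $v_b$, a call with inner mode $b$ into a $b$-passable copy can be completed, and it restores the line, mode, role and token of the caller.

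**Lemma 7.4.** *Let $G$ be a set of variables of a copy of $W_h$, of width less than $h$, and let $\sigma\in\{0,1\}$. Then the copy is $\sigma$-passable under some assignment that gives all variables in $G$ their default values.*

*Proof.* The statement is vacuous for $h=0$. Consider $W_{h+1}$ and a set $G$ of width at most $h$. Call one of its immediate subcopies $W_h$ *covered* if it lies in the span of a block variable or a variable $y_t$ of the outer copy that belongs to $G$. Inside a covered copy, $G$ has width less than $h$. By induction, we can make each covered copy passable in a mode of our choice. These choices are independent, since different copies have disjoint variables.

We distinguish two cases. Variables not mentioned keep their default values.

*All three block variables belong to $G$.* Then every immediate subcopy is covered. In each block, the spans of $x_1,\dots,x_{h+1}$ share a cut, so some $x_t$ with $t\geq1$ lies outside $G$. Set it to $e_t^1$. A walker can now join in phase $t$, where the default value of $y_t$ gives $y\ne y'$. Make each copy that it calls passable in the required inner mode. The walker then completes all three blocks.

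*The variable of block $i$ does not belong to $G$.* Let $t$ be the last phase of block $i+1$ with $y_t\in G$, or $t=0$ if there is none. Set the variable of block $i$ to $c_{\sigma,t}$. In every later phase $t'>t$ of block $i+1$, set $y_{t'}$ to the name in $\mathsf{pre}$. None of these variables belongs to $G$.

Now block $i$ has value $(\sigma,t)$ and block $i-1$ has value $\bot$. Sentinel $i$ can join block $i+1$ in phase $t$, whose key is still $e_t^0$, and all its later equality tests succeed. If $t=0$, it makes no call. Otherwise it calls only in the junction $Y$ of phase $t$. These copies are covered by $y_t$, so we can make them passable in the required modes. ∎

**Theorem 7.5 (Failure of complementation).** *The automaton $U$ is unambiguous and does not guess, and no NRA accepts the complement of $L(U)$.*

*Proof.* Unambiguity is Proposition 6.3. Suppose that an NRA $N$ with $K$ registers accepts the complement, and put $h=K+1$. By Lemma 7.3, $N$ accepts $W_h$ under the default assignment. The set $G$ guarded by an accepting run has width at most $K<h$.

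Lemma 7.4 provides an assignment $\beta$ that is default on $G$ and makes $W_h$ $0$-passable. An empty token passes all tests, so $U$ accepts $W_h[\beta]$. By Lemma 4.2, so does $N$, a contradiction. ∎

**Remark 7.6.** The templates $W_h$ and $T_h$ have lengths $2^{O(h\log h)}$ and $O(2^h)$. So even on words of length at most $n$, complementing $U$ takes $\Omega(\log n/\log\log n)$ registers, and separating $L(A)$ from $L(B)$ unambiguously takes $\Omega(\log n)$ registers. Both bounds hold regardless of the number of locations.

Since transitions are specified by comparisons, register automata can be interpreted over any linear order. The appendix shows that density is not needed.

**Corollary 7.7.** *Theorems 5.4 and 7.5 hold over every infinite linear order, in particular over $(\mathbb N,<)$.*

## 8 Conclusions

Over ordered names, explicit deallocation makes any two runs agree on a nesting structure that neither can store. We have used this to refute the ordered versions of the complementation and separation conjectures for unambiguous register automata.

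The order is used only in the tests made while skipping, but Lemmas 3.4 and 6.2 depend on it, so the constructions do not carry over to names with equality alone. For ordered names, we leave open whether a language must be unambiguous if both it and its complement are accepted by NRAs. We also do not know the least number of registers for which complementation fails.

## A Deferred Proofs

### Details for Remark 2.1

Encode a letter with $r\ge1$ names by $r$ letters with one name each, whose labels record the original label and the position in the tuple. Give a letter without names one arbitrary name, which is ignored.

An automaton can check the encoding deterministically, buffer the first $r-1$ names, and take the original transition on the last one. This preserves unambiguity and the absence of guessing. Conversely, an NRA for the complement of the encoded language would give an NRA for the original complement, by composing its transitions over the code of each letter. The composed relation is closed under renamings and uses the same registers. ∎

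### Proof of Proposition 6.3

Let $\rho,\rho'$ be accepting runs on an arbitrary word. A meeting is an *agreement* if the runs coincide up to and including it. It is a *split* if both runs call with different inner modes. We show by induction that every meeting is an agreement or a split. The beginning of the word is an agreement. The end of the word is not a split, so it will follow that $\rho=\rho'$.

Consider the stretch following an agreement or a split. By Lemmas 3.5 and 6.2, the runs trace a common path in the format, and each has a single mode and role along it. Blocks, phases and choices below refer to this path, and not to what a run does inside a slot skipped by the other.

Suppose first that the preceding meeting is an agreement and that the runs make the same choices along the path. Then they act identically at every slot. So both skip all slots of the stretch, and the next meeting is an agreement.

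Otherwise, the runs differ in their mode, their role, or another choice. If their modes or roles differ, then the stretch begins at the start point, because an agreement at a return fixes both. If the next meeting is a call, then both runs are crossing the same junction, and the meeting is a split whenever their lines differ. By Lemma 3.5, it remains to exclude that

- **(a)** the common path reaches the end point, or
- **(b)** the next meeting is a call made on the same line by both runs.

We use repeatedly that a junction crossed by both runs contains a meeting.

*Two walkers with different modes.* Their lines always differ, which excludes (b). Both have to cross $Z$ in the last phase of block $1$, which excludes (a).

*Two walkers with the same mode $\sigma$.* Consider the block containing their first different choice. A walker makes no call in a block before joining it, so the stretch continues until both have joined. Let $t,t'$ be the phases they join. The phase determines the picked key, so $t\ne t'$, say $t<t'$. The second walker bypasses all junctions of the block before the junction $Z$ of phase $t'$. The two cross that junction on lines $(\sigma,0)$ and $(\sigma,1)$. Hence the next meeting is a split.

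*A walker and a sentinel.* A sentinel crosses only junctions $Y$, on lines with second component $1$. A walker crosses these on lines with second component $0$. This excludes (b). Suppose that (a) holds. In the block joined by the sentinel, let the walker join in phase $t\ge1$ and the sentinel in phase $s$.

- If $s=t$, the last letter of the key list carrying the key of this phase has both labels $\mathsf{key}_0$ and $\mathsf{key}_1$.
- If $s<t$, the walker requires $y\ne y'$ in phase $t$, while the sentinel requires $y=y'$.
- If $s>t$, both cross $Y$ in phase $s$, so there is a meeting inside the stretch.

Each case is impossible.

*Two different sentinels.* They cross junctions only in different blocks, which excludes (b). We may name them $i$ and $i+1$ modulo $3$. The first requires block $i$ to have a value other than $\bot$, and the second requires the value $\bot$. This excludes (a).

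*Two runs of sentinel $i$.* A sentinel has no choices left after a return, so the stretch begins at the start point. Neither run calls before joining, so the stretch continues until both have joined. Let $\sigma,\sigma'$ be their modes and $t,t'$ the phases they join. Since the runs differ and the phase determines the picked key, $(\sigma,t)\ne(\sigma',t')$.

For $i=1,2$, both runs have already read the value of block $i$. This value determines the mode and the joined phase, a contradiction.

For $i=3$, the runs do not cross the same junction on the same line, which excludes (b). If (a) holds, both compare their mode and their stored foot index with the value of block $3$. So $\sigma=\sigma'$, and phases $t$ and $t'$ have the same foot index. Each is the last phase of block $1$ with that foot index, so $t=t'$, again a contradiction. ∎

### Proof of Corollary 7.7

Let $D$ be an infinite linear order. Every finite subset of $\mathbb Q$ embeds into $D$. Every finite subset of $D$ embeds into $\mathbb Q$, and by density the embedding can extend a given embedding of a smaller subset. Embeddings preserve runs. This has three consequences.

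1. An automaton is unambiguous over $D$ iff it is unambiguous over $\mathbb Q$. Likewise, two automata have disjoint languages over $D$ iff they do over $\mathbb Q$.
2. If an automaton accepts a word over one of the two orders, it accepts some order-isomorphic word over the other.
3. Acceptance over $\mathbb Q$ depends only on the order type of the word. For $A$, $B$ and $U$, which do not guess, acceptance over $D$ is given by the same order types.

Suppose that $N$ accepts the complement of $L(U)$ over $D$. By (1), the languages of $N$ and $U$ are disjoint over $\mathbb Q$. A word over $\mathbb Q$ rejected by $U$ has a copy over $D$ that is rejected by $U$ and hence accepted by $N$. By (2) and (3), $N$ accepts the original word. So $N$ accepts the complement of $L(U)$ over $\mathbb Q$, contradicting Theorem 7.5.

For separation, we first show that acceptance by any URA $V$ over $D$ is also given by the same order types as over $\mathbb Q$. An accepting run of $V$ over $\mathbb Q$ contains only names of its input. Indeed, any other name could be moved by a renaming fixing the input, which would give a second accepting run. The run therefore transfers to every order-isomorphic word over $D$, and the converse follows from (2) and (3). A Boolean combination of URAs separating $L(A)$ from $L(B)$ over $D$ would thus separate them over $\mathbb Q$, contradicting Theorem 5.4. ∎
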